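# Sharp asymptotics for the distribution of shortest path lengths in supercritical random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of shortest path lengths in Erdős–Rényi networks of $N$ nodes and mean degree $c>1$ at every distance $1\le k\le N-1$, with a relative error that vanishes as $N\to\infty$. For $k\ll\sqrt N$, including the far tail, it is given by the solution of the shell recursion averaged over a random shift. This description fails at $k\sim\sqrt N$, where the true tail becomes heavier. For $k=xN$ we obtain both the exponential rate and the prefactor. They undergo a first-order transition at a critical value $x_c$, above which a shortest path of length $k$ uses up so many nodes that the remaining network is subcritical. All the asymptotic formulas are proved.

---

In a network, signals and infections usually reach their targets through intermediate nodes, and the earliest possible arrival is set by the shortest path. The distribution of shortest path lengths (DSPL) is therefore a basic input for the study of dynamics on networks. Its peak describes typical pairs of nodes, while its tail describes the nodes that are reached last.

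For Erdős–Rényi (ER) networks, Katzav et al. [1] obtained two approximate recursions for the DSPL, the recursive shells approach (RSA) and the recursive paths approach. Related approximations appear in refs. [2–4]. In sparse supercritical networks the limiting shape of the peak is known in terms of branching processes [5–7]. The typical diameter [8] and the subcritical DSPL [9] have also been studied. To our knowledge, the supercritical DSPL has not been determined with a small relative error across its tail. At distances of order $N$, the closest work is a numerical study of the diameter [10].

In this Letter we obtain the supercritical DSPL on its entire support. At short distances we couple the shells around a node to a branching process. At long distances we cut the sequence of shells into pieces and show that at most one of them is large.

Consider an ER($N,p$) network, and let $P_N(k)$ be the probability that two given nodes are at distance $k$. We write $q=1-p$, $\beta=-\ln q$, $c=N\beta$ and $x=k/N$, so that $c$ differs from the mean degree by $O(1/N)$. Limits are taken along arbitrary sequences with $N\to\infty$, $c\to c_0\in(1,\infty)$ and $x\to x_0$, which makes the results uniform in $k$. The sign $\simeq$ means that the ratio of the two sides tends to 1. The positive constants $C$ and $\epsilon$ may change from line to line.

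For $\lambda>0$, let $\lambda_*\in(0,1]$ solve $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$. The giant component holds a fraction $g=1-c_*/c$ of the nodes. In a branching process with Poisson($c$) offspring, the size of generation $r$ divided by $c^r$ converges to a random variable $W$, with mean 1, finite variance and $\Pr(W>0)=g$. Its Laplace transform $\phi(y)=\mathbb E e^{-yW}$ satisfies

$$\phi(cy)=e^{-c[1-\phi(y)]}. \tag{1}$$

Let $\Psi(y)=\mathbb E\,\phi(yW)$ and $M=(c-1)/\beta$. Our first result is

$$P_N(k)\simeq Q_N(k)\equiv\Psi(c^{k-1}/M)-\Psi(c^{k}/M),\qquad 1\le k\le N^{1/20}. \tag{2}$$

When $k-\log_cM\to\infty$, the right-hand side satisfies

$$Q_N(k)\simeq(k-\log_cM)\,c_*^{\,k}\,H(c),\qquad H(c)=(c_*^{-1}-1)\,M^{\nu}\,\Omega(1/M). \tag{3}$$

Here $\nu=\ln(1/c_*)/\ln c$. The function $\Omega$, given in eq. (14), is positive, is jointly continuous in $c$ and its argument, and obeys $\Omega(cy)=\Omega(y)$. We write $H(\lambda)$ for the same expression with $c$ replaced by $\lambda$ throughout, at fixed $\beta$.

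Longer distances are governed by the function

$$\varphi(x,\mu)=-(1-\mu)\ln(1-\mu)+\mu\ln c-c\mu\Big(1-\frac\mu2\Big)-x+(\mu-x)\ln\frac{\mu}{\mu-x}, \tag{4}$$

which is continuous on $0\le x\le\mu\le1$. With $\lambda=c(1-\mu)$ and $t=1-x/\mu$,

$$\partial_x\varphi=\ln t,\qquad \partial_\mu\varphi=\ln(\lambda e^{-\lambda})-\ln(te^{-t}). \tag{5}$$

Thus $\partial_\mu\varphi$ has the sign of $x-X(\mu)$, where $X(\mu)=\mu(1-\lambda_*)$.

For $\lambda>1$ one has $\lambda=z\coth z+z$ and $\lambda_*=z\coth z-z$ with $z>0$. Since $z\coth z$ is convex, $\lambda_*$ is convex in $\lambda$. Hence $X$ is strictly log-concave on $0<\mu<1-1/c$, where it rises from 0 to a single maximum $x_s$ and returns to 0. On $1-1/c\le\mu\le1$ it increases from 0 to 1. It follows that $\varphi(x,\cdot)$ has a local maximum $\mu_2>1-1/c$ for every $0<x<1$. For $x<x_s$ it has exactly one more, $\mu_1$, on the first rising branch of $X$.

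Let $\lambda_i$ and $t_i=(\lambda_i)_*$ be the values of $\lambda$ and $t$ at $\mu_i$, and let $I_i(x)=-\varphi(x,\mu_i)$. Since $I_i'=-\ln t_i$ and $t_1<t_2$, the difference $I_1-I_2$ is increasing. It is negative at $x=0$, where $\varphi$ decreases in $\mu$. It is positive at $x=x_s$, where $\varphi$ increases up to $\mu_2$. It therefore vanishes at a single point $x_c\in(0,x_s)$, which we evaluate at $c_0$.

Our second result is that for $k/\ln N\to\infty$ and $x_0<1$,

$$P_N(k)\simeq\begin{cases}P^{(1)}, & x_0<x_c,\\ P^{(1)}+P^{(2)}, & x_0=x_c,\\ P^{(2)}, & x_0>x_c,\end{cases} \tag{6}$$

where

$$\begin{aligned}
P^{(1)}&=B_1\,(1-\mu_1)^{3/2}\,k\,H(\lambda_1)\,e^{-NI_1(x)},\\
P^{(2)}&=B_2\,(1-\mu_2)^{1/2}\,N^{-1}\,e^{-NI_2(x)},\\
B_i&=\sqrt{\frac{1-t_i}{X'(\mu_i)}}\;\exp\!\left[\frac{c\mu_i(2+t_i)}{2(1-t_i)}\right].
\end{aligned} \tag{7}$$

The remaining distances, with $x_0=1$, are covered by

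$$P_N(k)\simeq\frac{e^{c/2}}{N}\sum_{m=k+1}^N\Pi_N(m)\,\tau(k,m), \tag{8}$$

where

$$\Pi_N(m)=\frac{(N-1)!}{(N-m)!}\,\beta^{m-1}q^{\,m[N-(m+1)/2]},\qquad \tau(k,m)=\frac{k+1}{m}\,\frac{m^{m-k-1}}{(m-k-1)!}. \tag{9}$$

To prove these results, fix a reference node. Let $a_r$ be the number of nodes at distance $r$ from it, and let $A_r=a_0+\dots+a_r$. Then $(N-1)P_N(k)=\mathbb E a_k$. Given the earlier shells, $a_{r+1}$ is binomial with $N-A_r$ trials and success probability $1-q^{a_r}$.

Following Sellke [11], give each of the other nodes an independent integer threshold $\xi$ with $\Pr(\xi>s)=q^s$. Let $Y(s)-1$ count the thresholds that are at most $s$. The shells are then generated by $A_0=1$ and $A_{r+1}=Y(A_r)$. Let $0<\eta<1$, and suppose that $N\beta$ is bounded away from 0 and $\infty$. By Chernoff's inequality, outside an event of probability $2N^2e^{-\epsilon\eta^2L}$,

$$\left|\frac{Y(s')-Y(s)}{(N-1)(q^s-q^{s'})}-1\right|\le\eta\quad\text{for all integers }0\le s<s'\le N\text{ with } s'-s\ge L. \tag{10}$$

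This has a consequence that we need later. Let $\lambda=(N-1)\beta$ lie in a compact subset of $(0,\infty)\setminus\{1\}$. For $\lambda<1$, let $\sigma$ be the size of the cluster of the reference node. For $\lambda>1$, let $\sigma$ be the least number of nodes of this cluster that remain after deleting one block, possibly empty, of at most $C\ln N$ consecutive shells, each of size at least 2. Then

$$\Pr(\sigma\ge s)\le e^{-\epsilon s},\qquad s\ge\ln^2N. \tag{11}$$

To see this, use eq. (10) with a small fixed $\eta$ and $L=s/(2\lambda+3)$. The cluster size $m$ satisfies $Y(m)=m$, which for $\lambda<1$ forces $m<L$. Suppose that $\lambda>1$ and $m\ge L$. The concave function $(N-1)(1-q^z)$ has a positive fixed point $z_*$, where its slope is $\lambda_*<1$. So, for a small $\delta>0$,

- $Y(z)\ge(1+\epsilon)z$ for $L\le z\le z_*-\delta N$;
- $Y(m)-Y(z)\le(1-\epsilon)(m-z)$ for $z_*-\delta N\le z\le m-L$.

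Once $A_r\ge L$, it therefore grows geometrically, and then $m-A_r$ decreases geometrically until it is below $L$. This takes $O(\ln N)$ shells, each of size at least $\epsilon L$. The other shells hold at most $Y(\lceil L\rceil)+L<s$ nodes, which proves eq. (11).

We now prove eq. (2). Take $L=N^{1/3}$ and $\eta=N^{-1/9}$. Generate the branching process in the same way, with $Y-1$ a Poisson process of rate $c$. In the network we discard the event that eq. (10) fails. In the branching process we discard the event that $|Y(s)-cs|>s^{2/3}$ for some integer $s\ge L$. Both have probability at most $e^{-\epsilon N^{1/9}}$, and their effect on the expectations below is at most $CkNc^k$ times this probability.

Let $\rho$ be the first $r$ with $A_r\ge L$. In both models we may assume that $A_\rho\le2cL$. By the binomial transition rule, the probabilities of a history $(a_1,\dots,a_{\min(\rho,k)})$ in the two models then agree up to a factor $1+O(L^2/N)$. Put $D(y)=\phi(y/c)-\phi(y)$, so that $Q_N(k)=\mathbb E D(c^kW/M)$. It suffices to compare $a_k$ in the network with $ND(c^kW/M)$ in the branching process, conditionally on the history.

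If $\rho\ge k$, the history fixes $a_k$, and $c^kW$ is a sum of $a_k$ independent copies of $W$. Since $D(y)=(1-1/c)y+O(y^2)$, the conditional mean of $ND(c^kW/M)$ is $a_k[1+O(L/N)]$. In particular, the history $a_1=\dots=a_k=1$ shows that $Q_N(k)\ge e^{-Ck}/N$. The discarded events are thus negligible.

If $\rho<k$, define

$$\theta=A_\rho c^{-\rho}/N,\qquad z_r=\beta A_r,\qquad \zeta_r=c[1-\phi(\theta c^r)],\qquad f(z)=c(1-e^{-z}).$$

Equation (1) gives $\zeta_{r+1}=f(\zeta_r)$. Equation (10) gives $z_{r+1}=f(z_r)[1+O(\eta)]$ for $r\ge\rho$, and the initial values satisfy $\zeta_\rho=z_\rho[1+O(L/N)]$. Because $0<zf'(z)/f(z)\le1$, the map $f$ does not amplify relative errors. Hence $z_r=\zeta_r[1+O(k\eta)]$ for $\rho\le r\le k$.

With $G(z,z')=(c-z')(1-e^{z-z'})/(z'-z)$, we have the exact identities

$$\mathbb E[a_{r+1}\mid a_0,\dots,a_r]=a_r\,G(z_{r-1},z_r),\qquad \zeta_{r+1}-\zeta_r=(\zeta_r-\zeta_{r-1})\,G(\zeta_{r-1},\zeta_r). \tag{12}$$

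Since $\zeta_r\le cg<c$, the function $\ln G$ is Lipschitz near the trajectory. Also $\beta a_{\rho+1}=(\zeta_{\rho+1}-\zeta_\rho)[1+O(\eta)]$. We iterate eq. (12), stopping if the estimate for $z_r$ ever fails. The conditional mean of $a_k$ is found to be

$$[1+O(k^2\eta)]\,(\zeta_k-\zeta_{k-1})/\beta=[1+O(k^2\eta)]\,ND(\theta c^k). \tag{13}$$

In the branching process, $A_{r+1}=cA_r[1+O(A_r^{-1/3})]$ for $r\ge\rho$, and $A_r/c^r\to cW/(c-1)$. Therefore $W/M=\theta[1+O(\eta)]$. By the second identity in eq. (12), this change of $\theta$ multiplies $D(\theta c^k)$ by $1+O(k\eta)$. Since $k^2\eta\le N^{-1/90}$, eq. (2) follows.

Next we prove eq. (3). The function $\phi_+(y)=\phi(y)-1+g=\mathbb E[e^{-yW};W>0]$ decreases to zero. By eq. (1),

$$\phi_+(cy)=(1-g)\big(e^{c\phi_+(y)}-1\big)=c_*\phi_+(y)\,[1+O(\phi_+(y))].$$

Thus $\phi_+(c^jy)$ decays geometrically in $j$, and we obtain the classical limit [12]

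$$\omega(y)=y^\nu\lim_{j\to\infty}c_*^{-j}\phi_+(c^jy).$$

The convergence is locally uniform in $(c,y)$. So $\omega$ is positive and jointly continuous, $\omega(cy)=\omega(y)$, and $\phi_+(y)\simeq y^{-\nu}\omega(y)$ as $y\to\infty$.

Let $\Lambda_j$ be $c_*^{-j}$ times the law of $c^jW$, restricted to $(0,\infty)$. By the continuity theorem for Laplace transforms, $\Lambda_j$ converges vaguely to the measure $\Lambda$ with transform $y^{-\nu}\omega(y)$. The same holds along sequences in which $c$ converges. Put $\chi(z)=\max(0,1-|\log_cz|)$ and

$$\Omega(y)=\int\chi(z)\,z^{-\nu}\,\omega(yz)\,\Lambda(dz). \tag{14}$$

This is positive, since $\Lambda$ is nonzero and is multiplied by a constant under dilation by $c$. Using $\sum_{j\in\mathbb Z}\chi(c^jz)=1$, we have

$$\Psi(y)-\Psi(\infty)=\mathbb E[\phi_+(yW);W>0]=\sum_{j\in\mathbb Z}c_*^j\int\chi(z)\,\phi_+(yc^{-j}z)\,\Lambda_j(dz).$$

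Each term with $0\le j\le\log_cy$ is $O(y^{-\nu})$. It is asymptotic to $y^{-\nu}\Omega(y)$ when both $j$ and $\log_cy-j$ are large. All other terms together are $O(y^{-\nu})$. Hence $\Psi(y)-\Psi(\infty)\simeq y^{-\nu}\Omega(y)\log_cy$, which gives eq. (3). The same bounds give, for all $k\ge1$,

$$Q_N(k)\le Ck\,c_*^kM^\nu. \tag{15}$$

We turn to eq. (6). For small $x$, eq. (5) gives $\mu_1=O(x)$, $B_1\to1$ and

$$I_1(x)=-x\ln c_*-\frac{(c-1)x^2}{2(1-c_*)^2}+O(x^3). \tag{16}$$

So for $k\le N^{1/20}$, eq. (6) follows from eqs. (2) and (3). The proof for larger $k$ has five steps. The first four assume only that $k\ge N^{1/200}$.

The starting point is exact. Multiplying the binomial transition probabilities shows that a complete shell sequence $a=(1,a_1,a_2,\dots)$ with $|a|=m$ nodes has probability

$$\mathcal P_N(a)=\Pi_N(m)\,w(a),\qquad w=w_0e^{J},\qquad w_0(a)=\prod_{r\ge1}\frac{a_{r-1}^{a_r}}{a_r!}, \tag{17}$$

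where

$$J(a)=\sum_{r\ge1}\left[a_r\ln\frac{e^{\beta a_{r-1}}-1}{\beta a_{r-1}}+\beta\binom{a_r}{2}\right],\qquad 0\le J\le2\beta\sum_r a_r^2.$$

We call $\mathcal P_N(a)a_k$ the *weight* of $a$. The total weight is $(N-1)P_N(k)$.

Cut a sequence with $a_k\ge1$ after each shell of size 1 whose index is at most $k$. This leaves the root, $R\ge0$ *excursions*, each ending in a shell of size 1, and a final *tail*, which may be empty. The excursions and the tail are the *pieces* of $a$, and $w$ factorizes over them. The size of a piece is its number of nodes. Its length is the number of its shells with index at most $k$. A piece is *large* if its size exceeds $S=\ln^3(1/\beta)$, and a sequence is *thin* if it has no large piece.

In the first step we evaluate the sum $Z(k,m)$ of $w(a)a_k$ over thin sequences of size $m$. Let $0<t\le t_+<1$ and $u=te^{-t}$. A branching process with Poisson($t$) offspring produces $a$ with probability $w_0(a)u^{|a|}/t$, and its $k$th generation has mean $t^k$. Hence

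$$\hat{\mathcal P}_t(a)=w_0(a)\,a_k\,u^{|a|}\,t^{-k-1}$$

is a probability distribution, namely the size-biased process [13]. Lagrange inversion of $u=te^{-t}$ gives $\sum_{|a|=m}w_0(a)a_k=\tau(k,m)$. Under $\hat{\mathcal P}_t$, the shells obey $a_{r+1}=1+\mathrm{Poisson}(ta_r)$ for $r<k$, and $a_{r+1}=\mathrm{Poisson}(ta_r)$ afterwards.

Continue the first of these chains indefinitely. Its excursions are independent and identically distributed. Its conditional mean contracts by a fixed factor above a fixed level, and from below that level it jumps to 1 with probability at least $\epsilon$. By the standard drift criterion [14], the length $\ell$ of an excursion has an exponential moment, uniformly in $t\le t_+$. So does its size $s$, because $\mathbb E_te^{\epsilon s}=\mathbb E_{t'}(t'/t)^{\ell}$ when $t'e^{-t'}=ue^{\epsilon}$. The tail consists of part of an excursion followed by a subcritical branching process. Therefore

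$$\hat{\mathcal P}_t(\text{some piece has size}>s)\le CNe^{-\epsilon s}. \tag{18}$$

For a thin sequence with at most $N$ nodes, $J\le2cS$ and $J=\beta V+o(1)$, where $V=\frac12\sum_{r\ge1} a_r(a_{r-1}+a_r-1)$. The stationary chain has mean $1/(1-t)$, variance $t/[(1-t)(1-t^2)]$, and a lag-one covariance equal to $t$ times the variance. The stationary mean of a term of $V$ is therefore

$$v(t)=\frac{1+2t}{2(1-t)^2}.$$

Let $\pi(t)=1/\mathbb E_t\ell$, which is positive and continuous. Apply Hoeffding's inequality to the partial sums of the excursion lengths and of their contributions to $V$, with large excursions counted as zero. The summands are bounded by $S^2$, and the truncation changes their means by $O(e^{-\epsilon S})$. Outside a set of probability $e^{-\ln^4N}$, thin sequences thus satisfy

$$R=k\pi(t)+O(\sqrt{k+1}\,\ln^9N),\qquad V=kv(t)+O(\sqrt{k+1}\,\ln^9N).$$

This is valid for every $k\le N$. On the exceptional set $e^J\le e^{2cS}$, so its contribution is negligible. We conclude that, for all $0\le k'<m\le N$ and $t\le t_+$,

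$$Z(k',m)\le e^{2cS}\tau(k',m),\qquad Z(k',m)\le C\,t^{k'}u^{-m}. \tag{19}$$

Now choose $t=1-k/m$ and suppose that it is bounded away from 0 and 1. For $\ell\le S$ one has $\tau(k-\ell,m)\simeq t^{-\ell}\tau(k,m)$. Stirling's formula shows that the event $|a|=m$ has probability at least $\epsilon N^{-1/2}$, so the estimates above survive conditioning on it. Hence

$$Z(k-\ell,m)\simeq t^{-\ell}\,\tau(k,m)\,e^{\beta kv(t)}. \tag{20}$$

Inserting a factor $R+1$ into the sum multiplies it asymptotically by $k\pi(t)$. For $\ell=0$, eq. (20) remains valid as $t\to0$.

This already proves eq. (8). When $x_0=1$, we have $t\to0$ uniformly in $m$, so $\beta kv(t)-c/2\to0$. Moreover $\sum_ra_r^2\le N+(N-k)\max_ra_r$, which gives $J\le2c+o(\max_ra_r)$. By eq. (18), sequences that are not thin are negligible. From here on $x_0<1$.

In the second step we separate the large pieces. Suppose that $a$ has $j$ large pieces, of total length $\ell$. Removing them leaves a thin sequence $b$, in which the marked shell has index $k-\ell$. From now on $m=|b|$ and $n=N-m$. The removed pieces, placed in order behind a new root, form another shell sequence $b'$.

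Equation (9) gives $\Pi_N(m+s)/\Pi_N(m)=q^{-n}\Pi_{n+1}(s+1)$. Therefore

$$\mathcal P_N(a)\,a_k=\Pi_N(m)\,w(b)\,b_{k-\ell}\;\cdot\;q^{-n}\,\mathcal P_{n+1}(b')\,b'_{\ell}. \tag{21}$$

The large pieces are thus weighted like an ordinary exploration of ER($n+1,p$). Note that $q^{-n}b'_\ell\le e^cN$, and that at most $N^j$ sequences $a$ correspond to a given triple $(b,b',\ell)$.

In the third step we bound $\ell$, using a finite-energy argument of the kind familiar from percolation theory. Fix a large constant $K$. Call an index $0<r<k$ *low* if $a_{r-1},a_r,a_{r+1}\le K$. Replacing a low shell by a shell of size 1 multiplies the weight by at least a constant $\epsilon_K>0$. Indeed, $w$ changes by a bounded factor, and $\Pi_N(s-1)\ge\Pi_N(s)/c$.

Normalize the weights to a probability distribution. Fix an interval of indices and a parity. Condition on the set of low indices of that parity in the interval, and on all shells outside this set. Changing the shells in the set within $\{1,\dots,K\}$ does not change the set. Each of them therefore equals 1 with conditional probability at least $\epsilon_K/K$, whatever the others are. A union bound over intervals and parities shows that, with probability $1-o(1)$, no piece has $\ln^2N$ low shells of size at least 2.

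A shell larger than $K$ prevents at most three indices from being low. If $b'$ has $h$ such shells, we may consequently assume that

$$\ell\le j(\ln^2N+1)+3h. \tag{22}$$

In the fourth step we locate $m$. Call a branch $i$ *dominant* if $P^{(i)}$ appears in eq. (6). The limits of the dominant $\mu_i$ are exactly the global maximizers of the limiting function $\varphi(x_0,\cdot)$. By Stirling's formula, uniformly for $0\le k'<m\le N$,

$$\Pi_N(m)\,\tau(k',m)=\exp\big[N\varphi(k'/N,m/N)+O(\ln N)\big]. \tag{23}$$

By eq. (20), the total weight is at least $N^{-C}e^{-NI_i}$ for each dominant $i$.

Since $j\le N/S$ and $h\le N/K$, we have $N^j=e^{o(N)}$ and $\ell\le4N/K$. Sum eq. (21), using the first bound in eq. (19), eq. (23) and $\sum_{b'}\mathcal P_{n+1}(b')=1$. The uniform continuity of $\varphi$ then has the following consequence. For any $\epsilon_1>0$ and all sufficiently large $K$, only values of $m$ with $|m/N-\mu_i|\le\epsilon_1$ for some dominant $i$ contribute. For small $\epsilon_1$, the parameter $\lambda=n\beta$ is then bounded away from 0 and 1. It exceeds 1 if $i=1$ and is below 1 if $i=2$.

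To refine this, fix a short closed interval $T\subset(0,1)$ centered at the limit of $t_i$, and then choose $\epsilon_1$ small. Let $t$ be the point of $T$ closest to $1-k/m$, and put $U(m)=\Pi_N(m)t^ku^{-m}$. Then $\ln U=N\tilde\varphi(m/N)+O(\ln N)$. Here $\tilde\varphi$ equals $\varphi(x,\cdot)$ wherever $1-x/\mu\in T$, and its derivative is given everywhere by eq. (5) with the present $t$. At the maximum,

$$\partial_\mu^2\varphi=-\frac{(1-t_i)\,X'(\mu_i)}{\mu_it_i}. \tag{24}$$

If $x_0>0$, then $1-x/\mu\in T$ throughout the range considered, and $\tilde\varphi''\le-\epsilon$. If $x_0=0$, then $\tilde\varphi''\le-\epsilon/x$ where $1-x/\mu\in T$, while elsewhere $\tilde\varphi$ decreases away from $\mu_1$ with slope at least $\epsilon$. In both cases, with $\delta=|m-N\mu_i|$,

$$U(m)\le N^Ce^{-NI_i}\exp[-\epsilon\min(\delta^2/k,\delta)]. \tag{25}$$

Now apply eq. (11) to $b'$. The block deleted in the definition of $\sigma=\sigma(b')$ lies within one piece. Hence $j\le1+\sigma/S$ and $h\le C\ln N+\sigma/K$, and eq. (22) gives $\ell\le2\ln^2N+4\sigma/K$. By eq. (21) and the second bound in eq. (19), the total weight with given $m$ and $b'$ is at most

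$$U(m)\,\mathcal P_{n+1}(b')\,\exp\big(C\ln^2N+C\sigma/K\big).$$

The constant multiplying $\sigma/K$ and the constants in eq. (11) do not depend on $K$. For large $K$, eqs. (11) and (25) therefore make the sequences with $\sigma\ge S$ negligible.

If $\sigma<S$, then $j\le1$ and $\ell\le S$, and $j=0$ on the second branch. Equation (25) further restricts $m$ to the windows

$$\mathcal W_i=\{m:\ |m-N\mu_i|\le\sqrt k\,\ln^3N\}.$$

Any window between half and twice this width serves equally well. We have shown that a fraction $1-o(1)$ of the weight comes from thin sequences with $m\in\mathcal W_i$, together with sequences with $m\in\mathcal W_1$ that have one large piece, of length at most $S$.

It remains to add up these contributions. Put $\Theta(m)=\Pi_N(m)\tau(k,m)e^{\beta kv(t_i)}$ on $\mathcal W_i$. Within the window, both $1-k/m$ and $\lambda_*$ equal $t_i+O(k^{-1/2}\ln^3N)$, so they are interchangeable in eq. (20). Thin sequences contribute $\Theta(m)$ asymptotically.

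A large excursion can be inserted into $b$ at any of $R+1$ positions. By eqs. (20) and (21), such sequences contribute $k\,\Theta(m)\Gamma(n)$ asymptotically, where

$$\Gamma(n)=\pi(\lambda_*)\,q^{-n}\sum_{\ell\le S}\lambda_*^{-\ell}\sum_{b'}\mathcal P_{n+1}(b'),\qquad\lambda=n\beta.$$

The inner sum runs over sequences consisting of a root and one large excursion of length $\ell$. The essential point is that $\Gamma(n)$ depends only on $n$ and $p$.

A large tail contributes at most $C\Theta(m)\sum_{\ell\le S}\lambda_*^{-\ell}\,\mathbb E\,b'_\ell$, with the mean taken in ER($n+1,p$). By eqs. (2) and (15) this is $O(S^2NH)\,\Theta(m)$, where $H=H(\lambda_1)$. Altogether, keeping only the dominant branches,

$$NP_N(k)\simeq\sum_{m\in\mathcal W_1}\Theta(m)\big[k\,\Gamma(N-m)+O(S^2NH)\big]+\sum_{m\in\mathcal W_2}\Theta(m). \tag{26}$$

In the windows, with $\mu=m/N$ and $t=1-k/m$, Stirling's formula gives

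$$\Pi_N(m)\,\tau(k,m)\simeq\frac{(1-t)\,e^{c\mu/2}}{c}\sqrt{\frac{t}{2\pi m(1-\mu)}}\;e^{N\varphi(x,\mu)}. \tag{27}$$

The cubic term in the expansion of $N\varphi$ about $\mu_i$ is $O(\delta^3/k^2)=o(1)$. The sum over $m$ is therefore Gaussian, and eq. (24) yields

$$\sum_{m\in\mathcal W_i}\Theta(m)\simeq\frac{t_i}{c}\,\frac{B_i}{\sqrt{1-\mu_i}}\,e^{-NI_i}. \tag{28}$$

Since $t_2=c(1-\mu_2)$, the second sum in eq. (26) is asymptotic to $NP^{(2)}$.

In the fifth step we determine $\Gamma$ by matching eq. (26) to eq. (2) in a range where both hold. Let $k\ge N^{1/20}$ and $k_0=\lfloor N^{1/100}\rfloor$. Apply eq. (26) at distance $k_0$ to ER($N',p$), for any $N'$ with $|N'-N(1-\mu_1)|\le2\sqrt k\ln^3N$. Only the first branch is dominant there. The center of its window varies by $o(1)$ with $N'$, so we may use a common window $\mathcal W_0$.

In this window the factor corresponding to $\Theta(m')$ is asymptotic to $\lambda_1^{-1}t_1^{k_0+1}\gamma(m')$, where

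$$\gamma(m')=\tau(k_0,m')\,(t_1e^{-t_1})^{m'}\,t_1^{-k_0-1}.$$

This is the distribution of the total progeny of $k_0+1$ ancestors with Poisson($t_1$) offspring. Its mean is $(k_0+1)/(1-t_1)$ and its variance is $O(k_0)$, so its mass in $\mathcal W_0$ tends to 1. On the other hand, eqs. (2) and (3) give $N'P_{N'}(k_0)\simeq N(1-\mu_1)k_0t_1^{k_0}H$. Since $S^2=o(k_0)$, comparing the two expressions shows that, uniformly in $N'$,

$$\sum_{m'\in\mathcal W_0}\gamma(m')\,\Gamma(N'-m')\simeq\Gamma_*\equiv N(1-\mu_1)\,\frac{\lambda_1}{t_1}\,H. \tag{29}$$

Return to the original network, and set $N'=N-m$. By eq. (27), $\Theta(m+m')\simeq\Theta(m)$ for $m'\in\mathcal W_0$, because $k_0k^{-1/2}\ln^3N\to0$. Multiply eq. (29) by $\Theta(m)$ and sum over $m$, once over a window of half the width of $\mathcal W_1$ and once over a window of twice its width. After a shift by $m'$, the first window lies inside $\mathcal W_1$ and the second contains it. As $\Gamma\ge0$ and eq. (28) holds for both windows,

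$$\sum_{m\in\mathcal W_1}\Theta(m)\,\Gamma(N-m)\simeq\Gamma_*\sum_{m\in\mathcal W_1}\Theta(m).$$

The error term in eq. (26) is negligible, since $S^2=o(k)$. By eqs. (28) and (29), the first sum in eq. (26) is asymptotic to $NP^{(1)}$. This completes the proof of eq. (6).

The two branches have a simple interpretation. A long shortest path, together with the small branches attached to it, uses a fraction $\mu_i$ of the nodes and leaves a network of mean degree $\lambda_i$. For $x<x_c$ this remainder is supercritical. The path crosses its giant component at a position that can be chosen in order $k$ ways, which accounts for the factor $k$ in $P^{(1)}$. For $x>x_c$ the remainder is subcritical. Accordingly, the proof shows that, conditionally on the distance being $k$ and with probability tending to 1, there is exactly one large piece in the first case and none in the second. At $x_c$ the slope of the rate function drops from $-\ln t_1$ to $-\ln t_2$. The power-law prefactor changes from $N^{1+\nu(\lambda_1)}$, with a log-periodic amplitude, to $N^{-1}$.

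We can now compare these results with earlier studies. The RSA of ref. [1] can be summed to $F_N(k+1)=q^{1+(N-1)[1-F_N(k)]}$, where $F_N(k)$ approximates the probability that the distance exceeds $k$. For large $N$ this is eq. (1). Equation (2) averages its solution over the random shift $\log_cW$ produced by the first few shells.

The function $Q_N$ itself is not new. Dorogovtsev, Mendes and Samukhin [5] obtained it by a matching argument, together with a tail proportional to $(k-\log_cM)c_*^k$, whose amplitude they treated as constant. Van den Esker, van der Hofstad and Hooghiemstra [6] proved the corresponding limit law, with additive error $o(1)$ at fixed $k-\lfloor\log_cN\rfloor$. The picture of a deterministic curve with a random shift is developed in ref. [7].

An additive error gives no information on the size of probabilities far from the peak. Equations (2), (3), (6) and (16) determine the ratio to the branching formula:

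$$\frac{P_N(k)}{Q_N(k)}\simeq\exp\left[\frac{(c-1)\,k^2}{2(1-c_*)^2N}\right],\qquad 1\le k=o(N^{2/3}). \tag{30}$$

Thus $Q_N$ is correct throughout $k=o(\sqrt N)$, and it fails at $k\sim\sqrt N$.

For the diameter, Hartmann and Mézard [10] numerically found a rate function that changes from concave to convex, and they associated this with a structural transition. Our rate function has the same qualitative shape. Since $t_1$ increases and $t_2$ decreases with $x$, the branch $I_1$ is concave and $I_2$ is convex. Our results concern the distance between two given nodes, and we make no claim about the law of the diameter.

To summarize, eqs. (2), (6) and (8) give the DSPL of sparse supercritical ER networks, up to a factor $1+o(1)$, at every possible distance. They identify where the branching description ends and reveal a first-order transition in the tail. The limits $c\to1$ and $c\to\infty$ are not treated here.
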